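\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\wt}{\operatorname{wt}}

\title{Singularity Classes of Special Multi-Flags\\ and Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Mormul, the label of a polynomial pseudo-normal form of a special
multi-flag is the singularity class of its germ at the origin. We determine the class
at every point of every such form, in all widths and lengths. The partition into
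singularity classes turns out to be the pull-back, by an explicit submersion, of the
partition of a smooth Schubert variety into the orbits of a parabolic group. Hence the
class of a germ determines the whole stratification around it, that stratification is
Whitney regular, and its adjacencies are given by a Bruhat order. This answers the
adjacency question raised by Mormul in 2009. We also show that the class is not
determined by the small growth vector, nor by the nilpotent approximation, so that a
recent theorem of Sikorski does not extend to all germs.
\end{abstract}

\noindent\emph{Key words:} special multi-flag; singularity class; adjacency;
Schubert variety; small growth vector

\noindent\emph{Mathematics Subject Classification:} 58A30; 58A17; 14M15

\section{Introduction and main theorem}

This paper describes how the singularity classes of special multi-flags fit together.
For Goursat flags the corresponding picture is simple. In the polynomial forms of
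Kumpera and Ruiz \cite{KR}, the classes of Montgomery and Zhitomirskii \cite{MZ} are the
strata of an arrangement of coordinate hyperplanes. For wider flags, as we shall see,
coordinate subspaces give way to Schubert varieties.

\begin{definition}
Let $m\ge2$ and $r\ge1$. A distribution $D$ on a manifold $M$ generates a
\emph{special $m$-flag of length $r$} when its Lie squares
\[
D=D^r\subset D^{r-1}\subset\dots\subset D^0=TM,\qquad D^{l-1}=[D^l,D^l],
\]
are distributions of ranks $m+1,\,2m+1,\dots,(r+1)m+1$, and $D^1$ has an involutive
subdistribution $F$ of corank one. The number $m$ is the \emph{width}.
\end{definition}

We put $N=(r+1)m+1$ and work in the real smooth or analytic category. A \emph{word} is
a sequence $k=k_1.k_2\ldots k_r$ over $\{1,\dots,m+1\}$. Mormul \cite{M04} attached to
each word a family of polynomial distributions on $\R^N$ depending on real constants,
the Extended Kumpera--Ruiz forms (EKR) of type $k$. He showed that every germ of a
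special $m$-flag is equivalent to the germ at $0$ of an EKR whose type $j$ obeys the
\emph{least upward jumps rule}
\[
j_l\le 1+\max(j_1,\dots,j_{l-1})\qquad(1\le l\le r,\ \max\emptyset=0).
\]
We call such words \emph{admissible}.

The main theorem of \cite{M09} states that, in width $2$, the admissible type of a germ
$D$ is unique and equals its \emph{singularity class} $\W(D)$, a word defined through
Lie brackets. Mormul later extended the theorem to all widths \cite[Theorem~2.1]{M23};
we quote that work from \cite[Section~3]{Sik}. So the reader may take $\W(D)$ to mean
the admissible type of $D$. Its existence and uniqueness are Mormul's results, although
they will drop out of our proof again. Recently Sikorski \cite{Sik} proved that, among
the EKRs \emph{without constants}, the small growth vector already determines the class.

These theorems concern one point, the origin of an EKR. Which classes occur at the other
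points, and how are they arranged? In particular, which classes lie in the closure of a
given one? The last question was left open in \cite[Section~3.5]{M09}, where some
adjacencies in width $2$ are obtained by lowering a single letter.

To state the answer we need some notation. The \emph{reduction} $j=\red k$ of a word is
the admissible word given by $j_l=\min\bigl(k_l,\,1+\max(j_1,\dots,j_{l-1})\bigr)$. The
\emph{table} $d(k)=(d_{ab})_{1\le a\le b\le r}$ of a word is given by
\begin{equation}\label{table}
d_{a,a-1}=0,\qquad
d_{ab}=\begin{cases}d_{a,b-1}+1&\text{if } k_b>d_{a,b-1},\\
d_{a,b-1}&\text{otherwise.}\end{cases}
\end{equation}
Let $E_a=\R^{m+a}$ have the basis $e_1,\dots,e_{m+a}$, so that
$E_1\subset E_2\subset\cdots$, and let
\[
\X=\{K=(K_1\subset\dots\subset K_r):\ \dim K_l=l,\ K_l\subset E_l\}.
\]
This is a smooth Schubert variety of dimension $rm$, one of the partition varieties of
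\cite{Ding}. The group $G\subset GL(E_r)$ of maps preserving $E_1,\dots,E_r$ acts on it.
We shall see that its orbits are
\[
O_j=\{K\in\X:\ \dim(K_b\cap E_a)=a-1+d_{ab}(j)\ \text{ for } a\le b\},
\qquad j\text{ admissible}.
\]

\begin{theorem}[main theorem]\label{main}
Let $m\ge2$, $r\ge1$, and let $k$ be any word, admissible or not.
\begin{enumerate}
\item[\rm(a)] For every EKR of type $k$, with any constants, the map
$\Phi\colon\R^N\to\X$ given by \eqref{Phi} below is a submersion. The germ of this EKR
at an arbitrary point $q\in\R^N$ has the singularity class $j$ if and only if
$\Phi(q)\in O_j$.
\item[\rm(b)] A germ $D$ admits an EKR of type $k$ if and only if $\W(D)=\red k$.
\item[\rm(c)] If two germs $D,D'$ have the same singularity class, then one germ of a
diffeomorphism carries, for all $j$ at once, the locus of the class $j$ for $D$ onto
the locus of the class $j$ for $D'$.
\end{enumerate}
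\end{theorem}

Mormul's theorem corresponds to $q=0$ and $k$ admissible. Part (c) holds although the
germs in one class have moduli, which in width $2$ happens from length $5$ on \cite{M24}.
For a special $m$-flag on $M$, let $M_j$ be the set of points of class $j$.

\begin{corollary}[all adjacencies]\label{adj}
For every special $m$-flag, the sets $M_j$ form a Whitney stratification of $M$, and
\[
\overline{M_j}=\bigcup\bigl\{M_{j'}:\ d_{ab}(j')\ge d_{ab}(j)\ \text{ for all } a\le b\bigr\}.
\]
\end{corollary}

We write $j'\to j$ when these inequalities hold. In the width considered in \cite{M09}
they read as follows.

\begin{corollary}\label{two}
Let $m=2$. Then $j'\to j$ if and only if
\begin{enumerate}
\item[\rm(i)] $j'_l\ne1$ whenever $j_l\ne1$, and
\item[\rm(ii)] whenever $j_s=3$ and $\nu<s$ is the last earlier position with
$j_\nu\ne1$, one of the letters $j'_{\nu+1},\dots,j'_s$ is $3$.
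\end{enumerate}
\end{corollary}

For instance $1.2.3.2\to1.2.1.3$, which no lowering of letters produces. Closures of
classes can be singular already in width $2$ (Appendix~\ref{ex}), and every Schubert
singularity of type $A$ occurs in some width (Remark~\ref{univ}).

It is natural to hope for a strengthening in another direction, namely for Sikorski's
theorem without its restriction on constants. This is false in every width. Recall that
the \emph{small flag} of a distribution $U$ is $V_1(U)=U$,
$V_{n+1}(U)=V_n(U)+[U,V_n(U)]$. The dimensions of its members at a point form the
\emph{small growth vector}. We write $1^n$ for a run of $n$ letters $1$, and $L(U)$ for
the Cauchy characteristics of $U$.

\begin{theorem}\label{small}
\begin{enumerate}
\item[\rm(a)] For every $m\ge2$, the classes $1.1.2.1^{2m-1}$ and $1.2.3.1^{2m-1}$
contain germs with equivalent nilpotent approximations, hence with equal small growth
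vectors.
\item[\rm(b)] In width $2$ the small growth vector determines the class in lengths
$r\le3$, but not in length~$4$.
\item[\rm(c)] For every $m\ge3$, the classes $1.2\ldots m.1^{m-1}.\ell$, where
$3\le\ell\le m+1$, contain germs with the following property. For any two of them, one
linear isomorphism of the tangent spaces at the reference points matches the values of
$F$, of all $L(D^s)$ and of all $V_n(D^s)$.
\end{enumerate}
\end{theorem}

In \cite{M09} the letters $2$ and $3$ are told apart by pointwise inclusions among the
spaces listed in (c). Part (c) shows that no rule of this kind separates two letters
$\ge3$. This explains why the definition in \cite{M23} needs more, namely small flags of
members of small flags.

Theorem~\ref{main} and its corollaries are proved in Section~\ref{pf}, and
Theorem~\ref{small} in Section~\ref{pfsmall}. Section~\ref{other} gives two further
applications, to the RV strata and to the articulated arm.

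\section{Cartan prolongations and the EKR forms}\label{ekr}

We recall the construction from \cite{M04}. Start with the frame
$(Y^0_1,\dots,Y^0_{m+1})=(\p_t,\p^0_1,\dots,\p^0_m)$ on $\R^{m+1}(t,x^0_1,\dots,x^0_m)$,
where $\p^l_i=\p/\p x^l_i$. These variables have \emph{level} $0$. The $l$-th operation
adds the variables $x^l_1,\dots,x^l_m$ of level $l$. Let
\[
\sigma_l\colon\{1,\dots,m\}\to\{1,\dots,m+1\}\setminus\{k_l\}
\]
be the increasing bijection. Put $X^l_i=c^l_i+x^l_i$, where the constant $c^l_i$ is $0$
for $i<k_l$ and arbitrary for $i\ge k_l$. The new frame is
\begin{equation}\label{frame}
Y^l_1=Z_l:=Y^{l-1}_{k_l}+\sum_{i=1}^m X^l_i\,Y^{l-1}_{\sigma_l(i)},\qquad
Y^l_{i+1}=\p^l_i\quad(1\le i\le m).
\end{equation}
An EKR of type $k$ is the distribution $(Y^r_1,\dots,Y^r_{m+1})$ on $\R^N$; parentheses
also denote spans.

The generalized Cartan prolongation of a distribution $U$ lives on its projectivization.
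Its value at a line $\xi$ consists of the vectors which project into $\xi$. Let $P^r$ be
the manifold reached after $r$ prolongations of $T\R^{m+1}$. We use the following fact
\cite{M04,SY}: \emph{every germ of a special $m$-flag of length $r$ is equivalent to the
germ of the prolonged distribution at some point $p\in P^r$.}

Let $p_l\in P^l$ be the projections of $p$. \emph{Any} affine coordinates on $\R^{m+1}$
centred at $p_0$ extend to EKR coordinates centred at $p$. Indeed, if the frame $Y^{l-1}$
has been built around $p_{l-1}$, then $p_l$ is a line in its span at $p_{l-1}$. Let $k_l$
be the index of the first non-zero component of that line. Scale this component to $1$
and take the other components as the $c^l_i$. Then the $X^l_i$ are affine coordinates on
the fibres of $P^l\to P^{l-1}$, and \eqref{frame} spans the prolongation.

\section{Singularities of special multi-flags}

\subsection{Linear maps in the sandwich diagram}

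Put $L_0=F$ and $L_l=L(D^l)$ for $l\ge1$. It is known \cite{SY,M09} that $F$ is unique
and that there is a \emph{sandwich diagram}
\[
\begin{array}{ccccccccccc}
D^0&\supset&D^1&\supset&D^2&\supset&\cdots&\supset&D^r\\
&&\cup&&\cup&&&&\cup\\
&&L_0&\supset&L_1&\supset&\cdots&\supset&L_{l}\,|_{\,l=r-1}&\supset&L_r=0.
\end{array}
\]
The $L_l$ are involutive, the vertical inclusions have corank $1$, and the horizontal
ones have corank $m$. So the bundles $\Delta_l=D^l/L_l$, $0\le l\le r$, have rank $m+1$.

For $1\le l\le r$ choose a local section $Z$ of $D^l$ which is nowhere in $L_{l-1}$.
The formula $Y\mapsto[Y,Z]$ defines a bundle map
\[
\beta_l\colon L_{l-1}/L_l\longrightarrow D^{l-1}/D^l .
\]
It is onto, because $D^{l-1}=[D^l,D^l]$, $D^l=L_{l-1}+(Z)$, and $L_{l-1}$ is involutive.
Both bundles have rank $m$, so it is an isomorphism. Another choice of $Z$ multiplies
$\beta_l$ by a nowhere vanishing function. Define
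\[
T_l\colon\ \Delta_{l-1}\longrightarrow D^{l-1}/D^l
\xrightarrow{\ \beta_l^{-1}\ }L_{l-1}/L_l\subset\Delta_l .
\]
Its kernel is the line $D^l/L_{l-1}$. In terms of prolongations, $\beta_l$ is the usual
description of the tangent space to a projective space. A related way of carrying
subspaces up the tower gives the critical hyperplanes of \cite{CM}.

\begin{definition}
The \emph{chain} of $D$ at $q$ is the sequence of maps
$\Delta_0(q)\to\dots\to\Delta_r(q)$ given by the $T_l$. The \emph{table} of $D$ at $q$ is
\[
d_{ab}(D,q)=\dim\ker\,(T_b\cdots T_a)(q),\qquad 1\le a\le b\le r.
\]
\end{definition}

Each $T_l$ is canonical up to a non-zero factor, so the table is an invariant of the germ.

In an EKR one has $L_l=(\p^n_i:n>l)$ and $D^l=(Y^l_1,\dots,Y^l_{m+1})+L_l$, so $Y^l$ is a
frame of $\Delta_l$. By \eqref{frame},
\begin{equation}\label{br}
[\p^l_i,Z_l]=Y^{l-1}_{\sigma_l(i)} .
\end{equation}
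Taking $Z=Z_l$ we get, at every point of $\R^N$,
\begin{equation}\label{T}
T_l\,Y^{l-1}_{\sigma_l(i)}=Y^l_{i+1},\qquad
T_l\Bigl(Y^{l-1}_{k_l}+\sum_i X^l_i\,Y^{l-1}_{\sigma_l(i)}\Bigr)=0 .
\end{equation}

\subsection{The EKRs versus Schubert cells}\label{cells}

We now repeat the recursion \eqref{frame} with constant vectors in place of vector
fields. Start with $(f^0_1,\dots,f^0_{m+1})=(e_{m+1},\dots,e_1)$ and put
\[
f^l_1=e_{m+l+1},\qquad f^l_{i+1}=f^{l-1}_{\sigma_l(i)}\quad(1\le i\le m).
\]
The vector dropped at step $l$ is $f^{l-1}_{k_l}=e_{\pi(l)}$. Here $\pi(l)$ is the
$k_l$-th largest element of $\{1,\dots,m+l\}\setminus\{\pi(1),\dots,\pi(l-1)\}$. The list
$f^l$ consists of the basis vectors of $E_{l+1}$ not yet dropped, in decreasing order of
indices. Define
\begin{equation}\label{Phi}
g_l=f^{l-1}_{k_l}+\sum_{i=1}^m X^l_i\,f^{l-1}_{\sigma_l(i)},\qquad
K_l=(g_1,\dots,g_l),\qquad \Phi=(K_1\subset\dots\subset K_r).
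\end{equation}
Put $K_0=0$. By induction, $f^{l-1}$ is a basis of $E_l/K_{l-1}$, and the $X^l_i$ are
affine coordinates of the line $K_l/K_{l-1}$ in that space. Since $\X$ is the tower of
the projective bundles $\mathbb P(E_l/K_{l-1})$, the map
\begin{equation}\label{Psi}
\Psi=(t,x^0_1,\dots,x^0_m,\Phi)\colon\ \R^N\longrightarrow\R^{m+1}\times\X
\end{equation}
is an open embedding. In particular $\Phi$ is a submersion.

Let $C_k$ be the set of the flags $\Phi(0)$ for all choices of the constants. Looking at
the first non-zero component of each $K_l/K_{l-1}$, we see that $\X$ is the disjoint
union of the $C_k$. At the origin,
\begin{equation}\label{echelon}
g_l\in e_{\pi(l)}+(e_i:\ i<\pi(l)).
\end{equation}
Thus $C_k$ is a Schubert cell, and the EKR constants are its standard coordinates.
For $K\in\X$ put $d_{ab}(K)=\dim(K_b\cap E_a)-a+1$.

\begin{lemma}\label{cell}
If $K\in C_k$, then $d(K)=d(k)$.
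\end{lemma}

\begin{proof}
By \eqref{echelon}, $\dim(K_b\cap E_a)$ is the number of $l\le b$ with $\pi(l)\le m+a$.
It equals $a-1$ for $b=a-1$. Let $b\ge a$ and $d=d_{a,b-1}(K)$. Of the $m+1$ indices
available at step $b$, exactly $(m+a)-(a-1+d)=m+1-d$ are at most $m+a$. So exactly the
$d$ largest ones exceed $m+a$, and $\pi(b)\le m+a$ if and only if $k_b>d$. This is the
recursion \eqref{table}.
\end{proof}

\begin{lemma}\label{words}
Two words have the same table if and only if they have the same reduction. The reduction
$j$ is recovered from the table by
\begin{equation}\label{letter}
j_b=\max\{d_{ab}:\ 1\le a\le b,\ d_{ab}>d_{a,b-1}\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $j=\red k$ and $\mu_b=\max(j_1,\dots,j_b)$. We claim that the numbers $d_{ab}(k)$,
$1\le a\le b+1$, take exactly the values $0,\dots,\mu_b$. This is true for $b=0$; assume
it for $b-1$. For $d\le\mu_{b-1}$ the inequalities $d<k_b$ and $d<j_b$ are equivalent.
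So step $b$ raises the values $0,\dots,j_b-1$, all of which occur, and keeps the others.
Together with $d_{b+1,b}=0$ this proves the claim. It also proves $d(k)=d(j)$ and
\eqref{letter}.
\end{proof}

A pair of partial flags in a vector space is determined, up to isomorphism, by the
dimensions of the intersections of their members. Hence the $G$-orbits in $\X$ are the
level sets of $K\mapsto d(K)$. By the two lemmas they are the sets
\[
O_j=\bigcup_{\red k=j}C_k,\qquad j\text{ admissible},
\]
as announced in the introduction.

\subsection{The RV strata and the articulated arm}\label{other}

The manifold $P^r$ has a second stratification, into the RV strata of \cite{CCKS}. An RV
stratum is specified by numbers $n_2,\dots,n_r$, where $n_a$ counts the occurrences of
the subscript $a$ in its code word. The two stratifications cut across each other. They
were compared on examples in \cite{M22}; see also \cite[Section~2]{M24}. Here is the
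general rule.

\begin{proposition}\label{rv}
Let $j$ be admissible, and let $\pi$ be attached to $j$ as in Section~\ref{cells}. Let
$s_a$ be the position $l$ with $\pi(l)=m+a$, or $s_a=r+1$ if there is none. The class $j$
meets the RV stratum $(n_2,\dots,n_r)$ if and only if, for $a=2,\dots,r$,
\[
a+n_a\in\{s_a\}\cup\{b<s_a:\ \pi(b)>m+a\}.
\]
\end{proposition}

An \emph{articulated arm} is a sequence of points $A_0,\dots,A_r\in\R^{m+1}$ with unit
segments $z_l=A_l-A_{l-1}$. The constraints $\dot A_{l-1}\parallel z_l$ define a special
$m$-flag. Pelletier and Slayman \cite{PS} studied which configurations belong to which
class, for the words over $\{1,2\}$ and for lengths at most $4$. The following statement
covers all classes.

\begin{proposition}\label{arm}
Let $\Gamma$ be the strictly upper triangular $r\times r$ matrix with the entries
$\langle z_l,z_n\rangle$, $l<n$. The class of a configuration is given by
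\eqref{letter}, where $d_{ab}$ is the corank of the principal submatrix of $\Gamma$ on
the indices $a,\dots,b$.
\end{proposition}

Both propositions are proved in Appendix~\ref{app}.

\section{Proof of Theorem~\ref{main}}\label{pf}

\subsection{The chain of an EKR}

A flag $K\in\X$ also has a chain, formed by the natural maps
\[
E_1/K_0\to E_2/K_1\to\dots\to E_{r+1}/K_r .
\]
Let $K=\Phi(q)$. The $l$-th map sends $f^{l-1}_{\sigma_l(i)}$ to $f^l_{i+1}$ and kills
$g_l$. These are the formulas \eqref{T}. Therefore $Y^l_i(q)\mapsto f^l_i$ is an
isomorphism from the chain of the EKR at $q$ to the chain of $\Phi(q)$. The kernel of
$E_a/K_{a-1}\to E_{b+1}/K_b$ is $(K_b\cap E_a)/K_{a-1}$, so
\begin{equation}\label{key}
d(D,q)=d(\Phi(q))\qquad\text{for all } q\in\R^N .
\end{equation}
This has two consequences. First, by Lemma~\ref{cell}, a germ which admits an EKR of type
$k$ has the table $d(k)$. Second, \emph{two germs with the same table have isomorphic
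chains}. Indeed, put both germs in EKR form. The two flags $\Phi(0)$ then differ by an
element of $G$, and that element, extended to $E_{r+1}$, identifies their chains.

\subsection{All the types of a germ}

We show, conversely, that a germ $D$ with the table $d(k)$ admits an EKR of type $k$.

Consider a chain and a complete flag
$\Delta_0=H^0_1\supset\dots\supset H^0_{m+1}\supset0$ in its first space. Since each
$T_l$ has a one-dimensional kernel, the flag propagates along the chain: let $H^l$ be the
complete flag formed by $H^l_1=\Delta_l$ and the distinct images of the members of
$H^{l-1}$. Define the \emph{word of $H^0$} by taking as its $l$-th letter the largest $s$
with $\ker T_l\subset H^{l-1}_s$. This word is unchanged by isomorphisms of chains and by
rescaling the $T_l$.

At the origin of an EKR of type $k$, take the coordinate flag
$H^0_s=(Y^0_s,\dots,Y^0_{m+1})$. There $\ker T_l$ is spanned by
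$Y^{l-1}_{k_l}+\sum_{i\ge k_l}c^l_iY^{l-1}_{i+1}$. By \eqref{T}, the image of
$(Y^{l-1}_s,\dots,Y^{l-1}_{m+1})$ is $(Y^l_{s+1},\dots,Y^l_{m+1})$ for $s\le k_l$, and
$(Y^l_s,\dots,Y^l_{m+1})$ for $s>k_l$. Hence $H^l_s=(Y^l_s,\dots,Y^l_{m+1})$ for all $l$.
So \emph{the word of the coordinate flag of an EKR is its type}.

Now realize $D$ at a point $p\in P^r$. Its chain is isomorphic to the chain at $0$ of any
EKR of type $k$. Consequently $\Delta_0(p)=T_{p_0}\R^{m+1}$ carries a complete flag with
the word $k$. Choose affine coordinates centred at $p_0$ for which this is the coordinate
flag, and extend them to EKR coordinates as in Section~\ref{ekr}. The resulting EKR of
$D$ has type $k$.

We have proved that the types of $D$ are exactly the words whose table is that of $D$.
There is at least one. By Lemma~\ref{words} exactly one of them is admissible, and this
is $\W(D)$. Therefore
\begin{equation}\label{class}
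\W(D)=j\quad\Longleftrightarrow\quad D\text{ has the table } d(j),
\end{equation}
and (b) follows from Lemma~\ref{words}. Part (a) follows from \eqref{Psi}, \eqref{key}
and \eqref{class}.

For (c), put $D$ and $D'$ in EKR form, with the embeddings $\Psi,\Psi'$ of \eqref{Psi}.
By (a) there is $g\in G$ with $g\Phi(0)=\Phi'(0)$. The map $g$ preserves every $O_j$, so
$(\Psi')^{-1}\circ(\mathrm{id}\times g)\circ\Psi$ is the required diffeomorphism germ.
\qed

\subsection{The adjacencies}

\begin{proof}[Proof of Corollary~\ref{adj}]
We use the classical Ehresmann--Bruhat description of the degenerations of a pair of flags
(see, e.g., \cite[Section~2.1]{Mag}). The closure of the $G$-orbit of $K$ consists of the
flags $K'$ with $\dim(K'_b\cap E_a)\ge\dim(K_b\cap E_a)$ for all $a,b$. This holds also
over $\R$ in the ordinary topology. Indeed, the order is generated by exchanges of two
basis vectors in a coordinate flag. Each such exchange is the limit, as $\tau\to\infty$,
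of the real transformations $e_i\mapsto e_i+\tau e_{i'}$, $i'<i$, which belong to $G$.

So $\overline{O_j}$ is the union of the $O_{j'}$ with $d(j')\ge d(j)$. The map $\Phi$ is
open, hence $\Phi^{-1}(\overline{O_j})=\overline{\Phi^{-1}(O_j)}$. The formula for
$\overline{M_j}$ now follows from Theorem~\ref{main}(a).

The orbits are finitely many semialgebraic manifolds. If $O_{j'}$ lies in the boundary of
$O_j$, the set of points of $O_{j'}$ at which Whitney's conditions fail is $G$-invariant.
By Whitney's theorem it is not all of $O_{j'}$, so it is empty. These conditions are
preserved under pull-back by submersions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{two}]
For $m=2$ the entries of a table are $1$, $2$ or $3$. By \eqref{table}, $d_{ab}\ge2$
exactly when some position in $(a,b]$ carries a letter other than $1$. Further,
$d_{ab}=3$ exactly when such a letter is followed, within $(a,b]$, by a letter $3$. So
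the inequalities for the entries $d_{l-1,l}$ give (i), and those for $d_{\nu-1,s}$
give~(ii).

Conversely, assume (i) and (ii). If $d_{ab}(j)\ge2$, then $d_{ab}(j')\ge2$ by (i). If
$d_{ab}(j)=3$, then there are $\nu,s$ as in (ii) with $a<\nu<s\le b$. Now $j'_\nu\ne1$,
and $j'$ has a letter $3$ in $(\nu,s]$. Hence $d_{ab}(j')=3$.
\end{proof}

\begin{remark}\label{univ}
Let $r=2m+1$. The flags with $K_{m+1}=E_1$ and $K_r\subset E_{m+2}$ form a closed
$G$-stable subset of $\X$. It is the product of the complete flag manifolds of $E_1$ and
of $E_{m+2}/E_1\cong\R^{m+1}$. Its orbits are the products of the first factor with the
Schubert cells of the second. Thus the adjacency order in width $m$ contains the whole
Bruhat order of the symmetric group $S_{m+1}$. Likewise, every singularity of a Schubert
variety of $GL_{m+1}$ occurs, up to a smooth factor, in the closure of a class.
\end{remark}

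\begin{remark}
The same proofs apply to the holomorphic prolongations of $T\mathbb C^{m+1}$, that is, to
the Semple tower. There the closure of each class is locally the product of a complex
Schubert variety and a manifold. Hence it is normal and Cohen--Macaulay and has rational
singularities, since Schubert varieties have these properties \cite{Bri}.
\end{remark}

\section{Proof of Theorem~\ref{small}}\label{pfsmall}

\subsection{Weights and a common form of the examples}\label{common}

Suppose that coordinates centred at $0$ have positive integer weights $\wt$. A monomial
vector field $f\p_u$ then has the \emph{degree} $\wt f-\wt u$. The next lemma is standard
\cite{Bel}.

\begin{lemma}\label{wts}
Let $D$ be spanned by polynomial fields all of whose terms have degree $\ge-1$. Assume
that their parts of degree $-1$ are bracket generating at $0$. Then
$V_n(D)(0)=(\p_u:\wt u\le n)$ for all $n$, and those parts span the nilpotent
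approximation of $D$ at $0$.
\end{lemma}

\begin{proof}
A bracket of $n$ generators has only terms of degree $\ge-n$, which gives one inclusion.
Its part of degree $-n$ is the same bracket of the parts of degree $-1$. By the assumption
and by homogeneity, the values at $0$ of the latter brackets span $(\p_u:\wt u=n)$.
Induction on $n$ gives the other inclusion. So the coordinates are privileged, and the
last assertion is the definition of the nilpotent approximation.
\end{proof}

Consider an EKR which begins with $\nu\ge3$ operations without constants, where
$k_\nu\ne1$, and continues with $n-1$ operations $1$, where $n\ge m$. Let $v$ be the
variable of level $\nu-1$ with $\p_v=Y^{\nu-1}_{k_\nu}$. Call the other variables of that
level $y_2,\dots,y_m$, in any order, and put $y_0=1$, $y_1=v$, $x=x^\nu_1$. Then
\[
Z_{\nu-1}=\sum_{i=0}^m y_iU_i,
\]
where $U_0,\dots,U_m$ is a reordering of the frame $Y^{\nu-2}$.

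Write $Z=Z_{\nu+n-1}$. The shifted variables $X^l_i$ of the levels $\nu,\dots,\nu+n-1$
are the derivatives $Z^bx$ for $0\le b<n$, and $Z^by_i$ for $1\le b\le n$, $i\ge2$. The
free constants are the values at $0$ of $Z^bx$ for $b\ge1$ and of $Z^by_i$ for $b\ge2$.
Fix a polynomial $\rho(v)$ of degree less than $n$ with $\rho(0)=0$. We choose the
constants so that all the functions
\[
\xi_b=Z^b\bigl(x-\rho(v)\bigr)\quad(0\le b<n),\qquad
\eta_{i,b}=Z^b(y_i-v^i)\quad(0\le b\le n,\ 2\le i\le m)
\]
vanish at $0$. We use them as coordinates in place of the $Z^bx$ and $Z^by_i$, with the
same levels. With the convention $\eta_{0,0}=\eta_{1,0}=0$,
\begin{equation}\label{Z}
Z=C+(\rho+\xi_0)\sum_{i=0}^m(v^i+\eta_{i,0})\,U_i,\qquad
C=\p_v+\sum_{b=0}^{n-2}\xi_{b+1}\p_{\xi_b}
+\sum_{i=2}^m\sum_{b=0}^{n-1}\eta_{i,b+1}\p_{\eta_{i,b}} .
\end{equation}
The other members of the frame $Y^{\nu+n-1}$ are $\p_{\xi_{n-1}}$ and the
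$\p_{\eta_{i,n}}$.

\begin{lemma}\label{gen}
Let $W_b$ be finitely many vector fields in the coordinates other than $v,\xi,\eta$.
Suppose that a module of vector fields is closed under brackets and contains
$\p_{\xi_{n-1}}$, all $\p_{\eta_{i,n}}$ and $C+\xi_0\sum_b v^bW_b$. Then it contains
$\p_v$, all $\p_{\xi_b}$, all $\p_{\eta_{i,b}}$ and all $W_b$.
\end{lemma}

\begin{proof}
Repeated brackets with the last field give all $\p_{\xi_b}$ and $\p_{\eta_{i,b}}$, and
then $\sum v^bW_b$. Subtraction gives $\p_v$. Repeated brackets with $\p_v$ then give the
$W_b$, starting from the largest $b$.
\end{proof}

\subsection{Parts (a) and (b)}

Let $\nu=3$, so that $r=n+2$, and let $h$ be the index with $U_h=Z_1$. For the type
$1.1.2.1^{n-1}$ we have $h=0$. For the type $1.2.3.1^{n-1}$, the coefficient of $Z_1$ in
$Z_2$ is $x^2_1$, which is not $v$; we call it $y_m$, so that $h=m$. In both cases the
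variables of levels $0$ and $1$ can be named $u_0,\dots,u_m$ and $q_i$, $i\ne h$, so that
\[
U_i=\p_{u_i}\quad(i\ne h),\qquad U_h=\p_{u_h}+\sum_{i\ne h}u_i\p_{q_i} .
\]
Take $\rho=v^{\alpha-1}$, where $m\le\alpha\le n$. Put $\phi_i=v^{\alpha+i}/(\alpha+i)$
and pass to the coordinates
\[
\tilde u_i=u_i-\phi_i,\qquad
\tilde q_i=q_i-\int_0^v\phi_i\,d\phi_h-\phi_h\tilde u_i .
\]
From \eqref{Z} and $Zq_i=u_i\,Zu_h$ we obtain
\begin{equation}\label{uq}
Z\tilde u_i=v^i\xi_0+\eta_{i,0}(v^{\alpha-1}+\xi_0),\qquad
Z\tilde q_i=\phi_i\,Z\tilde u_h-\phi_h\,Z\tilde u_i+\tilde u_i\,Z\tilde u_h .
\end{equation}
Assign the weights
\begin{gather*}
\wt v=1,\qquad \wt\xi_b=n-b,\qquad \wt\eta_{i,b}=n+1-b,\\
\wt\tilde u_i=n+1+i,\qquad \wt\tilde q_i=n+1+\alpha+i+h .
\end{gather*}

Suppose first that $\alpha>m$. The second summand of $Z\tilde u_i$ has weight at least
$n+\alpha>n+i$. The last summand of $Z\tilde q_i$ has weight at least
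$2n+1+i+h>n+\alpha+i+h$. So the terms of lowest weight in \eqref{uq} are
\[
v^i\xi_0\qquad\text{and}\qquad \lambda_i\,v^{\alpha+i+h}\xi_0,\qquad
\lambda_i=\frac1{\alpha+i}-\frac1{\alpha+h}\ne0 .
\]
Put $\zeta_i=\tilde u_i$ and $\zeta_{\alpha+i+h}=\tilde q_i/\lambda_i$. All terms of $Z$
have degree $\ge-1$, and its part of degree $-1$ is
\begin{equation}\label{hat}
C+\xi_0\sum_{b\in S}v^b\p_{\zeta_b},\qquad
S=\{0,\dots,m\}\cup\{\alpha+i+h:\ 0\le i\le m,\ i\ne h\}.
\end{equation}
By Lemmas~\ref{gen} and~\ref{wts}, this field, $\p_{\xi_{n-1}}$ and the $\p_{\eta_{i,n}}$
span the nilpotent approximation.

Now let $n=2m$. Take $\alpha=2m$ for the first type ($h=0$), and $\alpha=m+1$ for the
second ($h=m$). Both choices give $S=\{0,\dots,m\}\cup\{2m+1,\dots,3m\}$, so the two
approximations are the same. This proves (a).

For (b), let $m=n=2$. For the type $1.2.3.1$ take $\alpha=2$. The estimates above still
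hold, except that the term $v\eta_{2,0}$ of $Z\tilde u_2$ now has the lowest weight too.
This adds to \eqref{hat} a summand $\eta_{2,0}W$, where $W$ is a combination of the
$\p_{\zeta_b}$ with coefficients depending on $v$ only. Brackets still produce
$\p_{\eta_{2,0}}$, hence $W$. So the summand can be subtracted, and Lemma~\ref{gen} shows
that Lemma~\ref{wts} applies. The weights are
\begin{equation}\label{list}
1,\ 1,\ 1,\ 2,\ 2,\ 3,\ 3,\ 4,\ 5,\ 7,\ 8 .
\end{equation}
For the type $1.1.2.1$ take $\rho=0$. Keep the weights of $v,\xi,\eta$, and put
$\wt u_i=3+i$ and $\wt q_i=6+i$. All terms of $Z$ have degree $\ge-1$, and the part of
degree $-1$ is $C+\xi_0\sum v^iU_i$. The $U_i$ are bracket generating in the variables
$u,q$, so both lemmas apply. The weights are again \eqref{list}. Thus both germs have the
small growth vector $(3,5,7,8,9,9,10,11)$.

In lengths $r\le3$, by \cite{MP}, every germ has an EKR without constants, except for
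some germs of the class $1.2.1$ whose small growth vector is $(3,5,7,8,9)$. The forms
without constants have distinct vectors \cite{Sik}. Those of the types $1.1.1$, $1.1.2$,
$1.2.2$, $1.2.3$ have the nonholonomy degrees $4,6,7,7$, as the weight rule in the next
subsection shows. None of these is $5$, which completes (b).

\subsection{Part (c)}

In an EKR without constants, the fields of a frame $Y^l$ can be made homogeneous of any
prescribed negative degrees $-w_1,\dots,-w_{m+1}$. Indeed, put $\wt x^l_i=w_{i+1}$, and
prescribe inductively the degree $-w_1$ for $Y^{l-1}_{k_l}$ and the degrees
$-w_1-w_{i+1}$ for the $Y^{l-1}_{\sigma_l(i)}$.

Apply Section~\ref{common} to the word $1.2\ldots m.1^{m-1}$, with $\nu=n=m$ and
$\rho=0$. Number the $y_i$ so that $Y^{2m-1}_{i+1}=\p_{\eta_{i,m}}$ for $i\ge2$. Then
perform the operation $\ell=h+1$, where $2\le h\le m$, without constants. Let $z_i$, for
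$0\le i\le m$ and $i\ne h$, be the new variables, of level $r=2m$. The resulting germ
$D_h$ is spanned by the $\p_{z_i}$ and by
\[
Z_r=z_0Z+z_1\p_{\xi_{m-1}}+\p_{\eta_{h,m}}+\sum_{i\ge2,\ i\ne h}z_i\p_{\eta_{i,m}} .
\]
Assign the weights
\[
\wt z_i=1,\qquad \wt v=2,\qquad \wt\xi_b=2(m-b),\qquad
\wt\eta_{i,b}=\begin{cases}2(m-b)+1,& i=h,\\ 2(m-b)+2,& i\ne h.\end{cases}
\]
Choose the weights in the levels $\le m-2$ so that $U_i$ has degree $-(2m+2i+2)$. Then
$\widehat Z=C+\xi_0\sum v^iU_i$ has degree $-2$. The remaining terms
$\xi_0\eta_{i,0}U_i$ of $Z$ have degree at least $2(m-i)-1>-2$. So all terms of $Z_r$
have degree $\ge-1$, and its part of degree $-1$ is obtained by replacing $Z$ with
$\widehat Z$.

Brackets of this part with the $\p_{z_i}$ give $\widehat Z$, $\p_{\xi_{m-1}}$ and the
$\p_{\eta_{i,m}}$ for $i\ne h$. Subtraction gives $\p_{\eta_{h,m}}$. The $U_i$ are
bracket generating in the variables of levels $\le m-2$. Hence, by Lemma~\ref{gen},
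Lemma~\ref{wts} applies.

Let $h'\ne h$. Let $\tau$ be the linear map which exchanges $\eta_{h,b}$ and
$\eta_{h',b}$ for all $b$, renames $z_{h'}$ as $z_h$, and fixes the other coordinates. It
carries the weights of $D_h$ to those of $D_{h'}$. So it matches the values at $0$ of the
small flags of $D_h$ and $D_{h'}$.

The distributions $L_s$, and $D^s$ for $s<r$, do not depend on $h$. It remains to check
that $\tau$ preserves their values, and the values of the small flags of these $D^s$.
\begin{itemize}
\item The map $\tau$ preserves levels, hence each $L_s(0)$.
\item It fixes the coordinates of levels $\le m-2$, so it preserves every subspace
containing $L_{m-2}(0)$. This includes every subspace containing $D^{m-1}(0)$, and settles
the case $s\le m-1$.
\item For $m\le s<r$ we have $D^s=(Z)+L_{s-1}$ and $Z(0)=\p_v$, so $\tau$ preserves
$D^s(0)$. The operations number $m+1,\dots,r-1$ are all $1$, so \eqref{br} gives
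$[\p^l_i,Z]=Y^{l-1}_{\sigma_l(i)}$ for $m\le l<r$. Therefore the small flag of $D^s$
begins with $D^s,D^{s-1},\dots,D^{m-1}$, and all its later members contain $D^{m-1}$.
\end{itemize}
This proves (c), and with it Theorem~\ref{small}. \qed

\appendix

\section{Proofs of Propositions~\ref{rv} and~\ref{arm}}\label{app}

\begin{proof}[Proof of Proposition~\ref{rv}]
The coordinates $X^l_i$ built in Section~\ref{ekr} are, up to order, those of a chart
$\mathcal C(p_1\dots p_r)$ of \cite[Section~5]{CCKS}. The frame $Y^l$ is dual to the
differentials of the active coordinates, and $Y^l_1$ corresponds to the retained one.
Follow the vector $f^{a-1}_1=e_{m+a}$ through the recursion of Section~\ref{cells}. One
finds that $s_a$ is the first position after $a-1$ at which the symbol $p_{a-1}$ recurs.
For $a\le b<s_a$, the coordinate named $x_{p_{a-1}}(p_1\dots p_b)$ in \cite{CCKS} is the
coefficient of $e_{m+a}$ in $g_b$. The equations of the strata given there therefore say
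that $a+n_a$ is the least $b$ for which $g_b$ has a non-zero coefficient at $e_{m+a}$,
or $r+1$ if there is no such $b$.

By the proof of Theorem~\ref{main}(b), the points of class $j$ in $P^r$ are exactly the
origins of such coordinate systems of type $j$, and all values of the constants occur.
At the origin, the coefficient of $e_{m+a}$ in $g_b$ is $1$ for $b=s_a$. For $b<s_a$ it
is $0$ if $\pi(b)<m+a$, and a free constant if $\pi(b)>m+a$. Different pairs $(a,b)$ give
different constants. The proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{arm}]
The arm is the iterated spherical prolongation of $T\R^{m+1}$ \cite[Theorem~1]{PS}. Thus
$D^l$ is defined by the first $l$ constraints, and $L_l$ by
$\dot A_0=\dots=\dot A_l=0$. The velocity $\dot A_l$ identifies $\Delta_l$ with
$\R^{m+1}$. Choose a section $Z$ of $D^l$ with $Z(A_{l-1})=z_l$. For a section $Y$ of
$L_{l-1}$,
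\[
[Y,Z](A_{l-1})=Y(z_l)=Y(A_l),
\]
and these vectors fill $z_l^\perp$. Hence $T_l$ is the orthogonal projection along $z_l$.

Given a vector $u_{a-1}$, write $u_l=T_lu_{l-1}=u_{l-1}-c_lz_l$ for $a\le l\le b$. If
$u_b=0$, then $u_l=\sum_{l<n\le b}c_nz_n$, and the relations $u_l\perp z_l$ become
\[
\sum_{l<n\le b}\langle z_l,z_n\rangle\,c_n=0\qquad(a\le l\le b).
\]
Conversely, every solution $c$ of these equations arises in this way, from the unique
vector $u_{a-1}=\sum_{a\le n\le b}c_nz_n$. So $\ker(T_b\cdots T_a)$ is isomorphic to the
kernel of the principal submatrix. Now use \eqref{class} and \eqref{letter}.
\end{proof}

\section{Two concrete examples in width 2}\label{ex}

Write $x_l,y_l$ for $x^l_1,x^l_2$, and take all the constants equal to zero. For a type
beginning with $1.2.3$ we have, modulo $E_1$,
\[
g_1\equiv0,\qquad g_2\equiv x_2e_4,\qquad g_3\equiv x_3e_5+y_3e_4 .
\]

In the EKR $1.2.3.2$ the next vector is $g_4=x_4e_6+e_5+y_4e_4$. The class $1.2.1.3$ is
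characterized by $d_{12}=d_{34}=2$, $d_{23}=1$ and $d_{14}=3$. Its locus is therefore
\[
x_2=x_4=0,\qquad y_3=x_3y_4,\qquad x_3\ne0 .
\]
This set accumulates at the origin, which exhibits the adjacency $1.2.3.2\to1.2.1.3$.

In the EKR $1.2.3.3.3$ we have $g_4=x_4e_6+y_4e_5+e_4$ and $g_5=x_5e_7+y_5e_6+e_5$. By
Corollary~\ref{two}, the closure of the class $1.2.1.1.3$ is given by $d_{12}=d_{45}=2$
and $d_{15}=3$. The first two conditions say that $x_2=x_5=0$. The third then says that
$g_3,g_4,g_5$ are dependent modulo $E_1$, that is,
\[
x_3y_5+y_3(x_4-y_4y_5)=0 .
\]
So this closure is the product of an affine space and a three-dimensional quadric cone.

\begin{thebibliography}{99}

\bibitem{Bel} Bella\"iche A., The tangent space in sub-Riemannian geometry, in
Sub-Riemannian Geometry, \emph{Progr. Math.}, Vol.~144, Birkh\"auser, Basel, 1996, 1--78.

\bibitem{Bri} Brion M., Lectures on the geometry of flag varieties, in Topics in
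Cohomological Studies of Algebraic Varieties, Birkh\"auser, Basel, 2005, 33--85.

\bibitem{CCKS} Castro A., Colley S.J., Kennedy G., Shanbrom C., A coarse stratification
of the monster tower, \emph{Michigan Math. J.} \textbf{66} (2017), arXiv:1606.07931.

\bibitem{CM} Castro A.L., Montgomery R., Spatial curve singularities and the
Monster/Semple tower, \emph{Israel J. Math.} \textbf{192} (2012), 381--427.

\bibitem{Ding} Ding K., Rook placements and cellular decomposition of partition
varieties, \emph{Discrete Math.} \textbf{170} (1997), 107--151.

\bibitem{KR} Kumpera A., Ruiz C., Sur l'\'equivalence locale des syst\`emes de Pfaff en
drapeau, in Monge--Amp\`ere Equations and Related Topics, Rome, 1982, 201--248.

\bibitem{Mag} Magyar P., Bruhat order for two flags and a line,
\emph{J. Algebraic Combin.} \textbf{21} (2005), arXiv:math/0201104.

\bibitem{MZ} Montgomery R., Zhitomirskii M., Geometric approach to Goursat flags,
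\emph{Ann. Inst. H.~Poincar\'e Anal. Non Lin\'eaire} \textbf{18} (2001), 459--493.

\bibitem{M04} Mormul P., Multi-dimensional Cartan prolongation and special $k$-flags,
\emph{Banach Center Publ.}, Vol.~65, Polish Acad. Sci., Warsaw, 2004, 157--178.

\bibitem{M09} Mormul P., Singularity classes of special 2-flags, \emph{SIGMA} \textbf{5}
(2009), 102, 22~pages, arXiv:0911.2667.

\bibitem{M22} Mormul P., Monster towers from differential and algebraic viewpoints,
\emph{J. Singul.} \textbf{25} (2022), 331--347.

\bibitem{M23} Mormul P., Singularity classes of special multi-flags, 2023 (quoted after
\cite{M24,Sik}).

\bibitem{M24} Mormul P., Local moduli in the special 2-flags of length 5,
arXiv:2410.08951.

\bibitem{MP} Mormul P., Pelletier F., Special 2-flags in lengths not exceeding four: a
study in strong nilpotency of distributions, arXiv:1011.1763.

\bibitem{PS} Pelletier F., Slayman M., Configurations of an articulated arm and
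singularities of special multi-flags, \emph{SIGMA} \textbf{10} (2014), 059, 38~pages.

\bibitem{SY} Shibuya K., Yamaguchi K., Drapeau theorem for differential systems,
\emph{Differential Geom. Appl.} \textbf{27} (2009), 793--808.

\bibitem{Sik} Sikorski B., Weights of strongly nilpotent special multi-flags,
arXiv:2607.18391.

\end{thebibliography}

\end{document}
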